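\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\lg{\langle}
\def\rg{\rangle}
\def\adg{a^{\dag}}
\def\vk{\varkappa}
\def\ud{\mathrm{d}}
\def\ii{\mathsf{i}}
\def\sfP{\mathsf{P}}
\def\E{\mathsf{E}}
\DeclareMathOperator{\erf}{erf}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large SU$(1,1)$-displaced coherent states: majorization of photon counts, quadrature squeezing and Gaussian preparation}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Perelomov SU$(1,1)$-displaced number states $|\alpha;\vk;s\rg$ as states of one mode of light. For $s\geq1$ their photon counts are nonclassical at every displacement and detector efficiency. Once $2\vk|\alpha|^2$ exceeds a threshold depending only on $s$, the whole counting distribution is majorized by the one for $s=0$. We determine the variance of the squeezed field quadrature for all $\vk>1/2$, $s$ and $\alpha$, with a sharp remainder. Finally, we show that an ordinary squeezer followed by a Glauber displacement prepares these states from $|s\rg$ with an infidelity of order $1/\vk$, uniformly in the unit disk. We also compute the exact asymptotic infidelity of the best Gaussian unitary.
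\end{abstract}

\section{Introduction}

Perelomov SU$(1,1)$ coherent states (CS) \cite{perel86} have been used in quantum optics since the work of W\'odkiewicz and Eberly \cite{wodeb85}. Gazeau and del Olmo \cite{GO} examined the states $|\alpha;\vk;s\rg$ obtained by displacing a number state $|s\rg$ in the representation of index $\vk$. They located the sub-Poissonian regime with the Mandel parameter and gave squeezing conditions for the group generators. They also raised the question of producing such states in the manner of Glauber.

The closest other results are the following. For $s=0$, Fu and Sasaki \cite{FS} proved that a field quadrature is squeezed; see also \cite{FD} for $\vk=1/2$. For $s\geq1$, Fu, Wang, Li and Wang \cite{FWLW} wrote the variances as infinite series and observed squeezing in plots. They also described the contraction to displaced Fock states, in which $\alpha\to0$ with $\vk|\alpha|^2$ fixed. Majorization was used to compare photon statistics in \cite{ML}. For the present distributions it was established in \cite{GP} at $s=0$, as $|\alpha|$ or the integer $2\vk$ varies, and two further examples were found in \cite{namiki}. The inequality conjectured in \cite{KKT} and recently proved in \cite{Li} bounds individual counting probabilities, but does not compare distributions.

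Section \ref{setting} collects the tools. In Section \ref{optical} we pass from the Mandel parameter to the full counting distribution (Proposition \ref{noncl} and Theorem \ref{major}). We then give the squeezing of the field for all values of the parameters (Theorem \ref{squeeze}). Section \ref{prep} treats preparation (Theorem \ref{gauss}): the contraction at the centre of the disk is replaced by an explicit estimate on the whole disk, of optimal order in $\vk$. What remains open is stated in Section \ref{conclu}.

\section{General setting for the displaced states}\label{setting}

Let $a,\adg$ and $N=\adg a$ act on the Fock space of one mode, with quadratures $X=(a+\adg)/\sqrt2$ and $P=(a-\adg)/(\ii\sqrt2)$. Throughout,
\[
M:=2\vk>1\,,\qquad u:=|\alpha|^2\in(0,1)\,.
\]
The generators are $K_-=\sqrt{N+M}\,a$, $K_+=K_-^\dag$ and $K_0=N+\vk$. The states of \cite{GO} are
\[
|\alpha;\vk;s\rg=U|s\rg\,,\qquad U=e^{\varrho K_+-\bar\varrho K_-}\,,\qquad \varrho=e^{\ii\arg\alpha}\tanh^{-1}|\alpha|\,.
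\]
The rotation $e^{-\ii N\arg\alpha}$ removes the phase of $\alpha$. We therefore take $\alpha=\sqrt u$ and write $\psi_s=U|s\rg$. The adjoint action of the group \cite{perel86} gives
\begin{equation}\label{adjoint}
(1-u)\,U^{\pm1}NU^{\mp1}=(1+u)N+Mu\mp\sqrt u\,(K_++K_-)\,.
\end{equation}
Hence $N\psi_j=A_j\psi_{j+1}+B_j\psi_j+A_{j-1}\psi_{j-1}$, with
\begin{equation}\label{rec}
A_j=\frac{\sqrt{u(j+1)(j+M)}}{1-u}\,,\qquad B_j=\mu+j\,\frac{1+u}{1-u}\,,\qquad \mu=\frac{Mu}{1-u}\,.
\end{equation}
The mean photon number is $\bar n=B_s$. The amplitudes and counting probabilities are
\begin{equation}\label{amp}
\lg n|\psi_s\rg=\sqrt{\sfP^0_n}\,m_s(n)\,,\quad \sfP^s_n=\sfP^0_n\,m_s(n)^2\,,\quad \sfP^0_n=(1-u)^M\frac{(M)_n}{n!}u^n\,,
\end{equation}
where the $m_s$ are the orthonormal polynomials of the negative binomial law $\sfP^0$. They are Meixner polynomials \cite[\S9.10]{KLS}:
\begin{gather}
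m_s=(-1)^s\sqrt{\frac{(M)_su^s}{s!}}\,\mathcal M_s\,,\qquad \mathcal M_s(x)={}_2F_1(-s,-x;M;1-1/u)\,,\label{meix}\\
\sum_{s\geq0}\frac{(M)_s}{s!}\mathcal M_s(x)\,t^s=(1-t/u)^x(1-t)^{-x-M}\,.\label{gen}
\end{gather}
We write $m=m_s$ and $\E f=\sum_n\sfP^0_nf(n)$. The zeros $z_1,\dots,z_s$ of $m$ are positive, and their sum is $\sum_{j<s}B_j$.

Three consequences of orthogonality will be needed. Since $m(n+k)-m(n)-km'(n)$ has degree at most $s-2$,
\begin{equation}\label{shift}
\E[m(n)m(n+k)]=1\,,\qquad \E[n\,m(n)m(n+k)]=B_s+ks\,.
\end{equation}
Let $q$ be a polynomial of degree at most $s$, and let $y>0$. Then $m$ is orthogonal to $(q(n)-q(-y))/(n+y)$, so that
\begin{equation}\label{stielt}
\E\frac{m\,q}{n+y}=q(-y)\,\E\frac{m}{n+y}=\frac{q(-y)}{m(-y)}\,\E\frac{m^2}{n+y}\,.
\end{equation}
Finally, \eqref{gen} gives $\mathcal M_s(-M)=u^{-s}$ and $\E[z^n\mathcal M_s(n)]=(1-u)^M(1-z)^s(1-uz)^{-M-s}$. Integrate the latter against $z^{M+t-1}$ on $[0,1]$ and put $z=v/(1-u+uv)$. With \eqref{stielt} we obtain, for $t\geq0$,
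\begin{equation}\label{beta}
\E\frac{m\,q}{n+M+t}=(1-u)\,\frac{q(-M-t)}{m(-M)}\,\frac{(M)_s}{s!}\int_0^1\frac{v^{M+t-1}(1-v)^s}{(1-u+uv)^{1+t}}\,\ud v\,.
\end{equation}
We shall use this together with the Beta integrals
\begin{equation}\label{beta2}
\frac{(M)_s}{s!}\,\mathrm B(M,s+1)=\frac1{M+s}\,,\qquad \frac{(M)_s}{s!}\,\mathrm B(M-1,s+1)=\frac1{M-1}\,.
\end{equation}

\section{Optical properties of the SU$(1,1)$-displaced CS}\label{optical}

\subsection{Photon counting}

For $s\geq1$, the sub-Poissonian regime found in \cite{GO} is contained in $u<1/(2s)$. The counts of classical light are mixtures of Poisson laws, and an elementary argument shows that nonclassicality persists beyond that regime.

\begin{proposition}\label{noncl}
Let $s\geq1$. For every $\vk$, every $u$ and every detector efficiency $\eta\in(0,1]$, the photocount distribution of $\psi_s$ is not a mixture of Poisson laws.
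\end{proposition}

\begin{proof}
Let $\mathcal G(z)=\sum_n\sfP^s_nz^n$. The photocounts have generating function $\mathcal G(1-\eta+\eta z)$. If it equals $\int e^{I(z-1)}\ud\nu(I)$ for a probability measure $\nu$ on $[0,\infty)$, analytic continuation gives $\mathcal G(z)=\int e^{I(z-1)/\eta}\ud\nu(I)$. So we may take $\eta=1$, and then $n!\,\sfP^s_n=\int I^ne^{-I}\ud\nu(I)$. Expanding $m(y)^2=\sum_kc_k(y+M)_k$, we have for real $y\geq0$
\[
u^y\,\Gamma(y+M)\,m(y)^2=\int_0^\infty(ux)^yf(x)\,\ud x\,,\qquad f(x)=x^{M-1}e^{-x}\sum_kc_kx^k\,.
\]
At $y=n$ the left side is a fixed positive multiple of $n!\,\sfP_n^s$. Signed measures with an exponential moment are determined by their moments, so $f\geq0$. This is impossible, since $f\neq0$ and the integral vanishes at $y=z_1$.
\end{proof}

We now compare different values of $s$. A distribution $p$ \emph{majorizes} $p'$ if, for every $k$, the sum of its $k$ largest entries is at least the corresponding sum for $p'$. The Shannon entropy and all R\'enyi entropies of $p'$ are then at least those of $p$ \cite{MOA}.

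\begin{theorem}\label{major}
For each $s\geq1$ there is $\Lambda_s<\infty$ such that $\sfP^0$ majorizes $\sfP^s$ for all $\vk$ and $u$ with $2\vk u\geq\Lambda_s$.
\end{theorem}

When $2\vk$ is an integer, $\sfP^s$ is also the Schmidt spectrum of the two-mode squeezed number state with input $|s+2\vk-1\rg\otimes|s\rg$. The theorem thus covers excited idlers, whereas the idler in \cite{GP} is in the vacuum. Its proof occupies the next two subsections.

\subsection{The limit $\vk=\infty$}

In this limit the rescaled counts are governed by the normalized Hermite functions $h_s$, where $h_0^2=e^{-x^2}/\sqrt\pi$. The largest mass that $h_0^2$ gives to a set of measure $\ell$ is $\erf(\ell/2)$.

\begin{lemma}\label{hermite}
Let $s\geq1$ and $L>0$. There is $\lambda<1$ such that
\[
\int_\Omega h_s^2\,\ud x\leq\lambda\,\erf(|\Omega|/2)
\]
for every measurable $\Omega\subset\mathbb R$ with $|\Omega|\leq L$.
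\end{lemma}

\begin{proof}
As in inequalities of Remez type \cite{BE}, we let the polynomial vary together with the set. For a real monic polynomial $H$ of degree $s$, put $\rho_H=H^2\mathsf w$. Here $\mathsf w$ is the multiple of $e^{-x^2}$ for which the monic Hermite polynomial gives $h_s^2$. Define
\[
r(\ell)=\inf\Big\{\int_{\Omega^c}\rho_H\,\ud x\ :\ |\Omega|=\ell\,,\ H\text{ monic of degree }s\Big\}\,.
\]
Orthogonality gives $r(0)=1$. For fixed $H$ the best set is a superlevel set of $\rho_H$. The resulting value is continuous in $(H,\ell)$. On nonzero polynomials of degree at most $s$ it is positive and homogeneous of degree two. Hence the infimum is attained, and $r$ is positive and continuous.

Let $y(\ell)=1-\lambda\erf(\ell/2)$ with $\lambda>0$, so that $y''=-\ell y'/2$. We claim:
\begin{equation}\label{claim}
\text{if $r-y$ has a local minimum at $\ell>0$, then }-y'(\ell)\leq\tfrac12\ell\,r(\ell)\,.
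\end{equation}

The lemma follows from this claim. For $\lambda=1$ the Gaussian tail bound gives $-y'>\ell y/2$. The function $r-y$ vanishes at $0$ and has a nonnegative lower limit at infinity. If it were nonpositive somewhere in $(0,\infty)$, it would have a minimum there with $r\leq y$, contradicting \eqref{claim}. So $r>y$ on $(0,\infty)$. Now take $\lambda<1$ so close to $1$ that $r(L)>y(L)$ still holds and $-y'>\ell y/2$ on $[0,L]$. The same argument gives $r\geq y$ on $[0,L]$, as required.

\emph{Second variation.} To prove \eqref{claim}, let $H$ and $\Omega=\{\rho_H>\theta\}$ be optimal at $\ell$, and put $I=r(\ell)$. Then $H$ is the orthogonal polynomial of degree $s$ in $L^2(\Omega^c,\mathsf w)$. Its zeros, denoted by $z_i$ in this proof, are real and simple, and the polynomials $H_i=H/(x-z_i)$ are mutually orthogonal. Since $\rho_H$ is strictly log-concave on each interval free of zeros, $\Omega$ is a finite union of bounded intervals with disjoint closures. Let $x_j$ be their endpoints, with $\epsilon_j=1$ at right endpoints and $\epsilon_j=-1$ at left endpoints. Set
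\[
g(z)=\sum_j\frac{\epsilon_j}{z-x_j}\,.
\]
Integrating $(HH_i\mathsf w)'$ over $\Omega^c$, with $H'=\sum_kH_k$ and $\rho_H(x_j)=\theta$, gives
\begin{equation}\label{norm}
\|H_i\|^2-2I=\theta\,g(z_i)\,.
\end{equation}
Replace $x_j$ by $x_j+\tau v_j$ and $H$ by $H-\tau\sum_i\nu_iH_i$. The measure of $\Omega$ becomes $\ell+\tau\sum_j\epsilon_jv_j$. Up to $O(\tau^3)$, the integral becomes
\[
I-\tau\theta\sum_j\epsilon_jv_j+\tau^2\Big\{\sum_i\nu_i^2\|H_i\|^2+\theta\sum_j\epsilon_j\Big[x_jv_j^2+\sum_i\frac{v_j^2-2\nu_iv_j}{z_i-x_j}\Big]\Big\}\,.
\]
This integral minus $y(|\Omega|)$ has a local minimum at $\tau=0$. The first order gives $\theta=-y'(\ell)$, hence $y''(\ell)=\theta\ell/2$. The second order and \eqref{norm} give
\begin{equation}\label{second}
\sum_j\epsilon_jx_j|v_j|^2+\sum_i\Big[\frac{2I}{\theta}|\nu_i|^2+\sum_j\epsilon_j\frac{|v_j-\nu_i|^2}{z_i-x_j}\Big]\geq\frac\ell4\Big|\sum_j\epsilon_jv_j\Big|^2\,.
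\end{equation}
Adding the inequalities for real and imaginary parts extends \eqref{second} to complex $v_j,\nu_i$.

\emph{Choice of the variation.} Suppose that \eqref{claim} fails, that is, $2I/\theta<4/\ell$. Take $\gamma$ strictly between these two numbers. For real $x\notin\overline\Omega$ we have $g(x)=\int_\Omega(x-t)^{-2}\ud t>0$. For $x\in\Omega$,
\[
-g(x)=\int_{\Omega^c}\frac{\ud t}{(x-t)^2}\geq\int_{|t-x|>\ell/2}\frac{\ud t}{(x-t)^2}=\frac4\ell>\gamma\,.
\]
So the rational function $g+\gamma$ has no real zero. It is nonconstant and does not vanish at infinity, hence it has a nonreal zero $\zeta$. Choose
\[
v_j=\frac1{x_j-\zeta}\,,\qquad \nu_i=\frac1{z_i-\zeta}\,.
\]
Then $\sum_j\epsilon_jv_j=\gamma$. The imaginary and real parts of this identity give $\sum_j\epsilon_j|v_j|^2=0$ and $\sum_j\epsilon_jx_j|v_j|^2=\gamma$. Since $v_j-\nu_i=(z_i-x_j)v_j\nu_i$, inequality \eqref{second} reduces to
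\[
\gamma\Big(1-\frac{\ell\gamma}4\Big)\geq\Big(\gamma-\frac{2I}\theta\Big)\sum_{i=1}^s\frac1{|z_i-\zeta|^2}\,.
\]
Let $\gamma\uparrow4/\ell$. The point $\zeta$ stays bounded because $g(\infty)=0$. The right side therefore stays above a positive constant, while the left side tends to zero. This contradiction proves \eqref{claim}.
\end{proof}

\subsection{Finite $\vk$}

\begin{proof}[Proof of Theorem \ref{major}]
Put $\Lambda=Mu$, $\sigma=A_0=\sqrt\Lambda/(1-u)$ and $\xi_n=(n-\mu)/\sigma$. Below, $o(1)$ refers to $\Lambda\to\infty$ and is uniform in all variables except $s$. The positive constants $c,C$ depend only on $s$. From \eqref{amp},
\begin{equation}\label{ratio}
\frac{\sfP^0_n}{\sfP^0_{n+1}}=\frac{n+1}{u(n+M)}=1+\frac1\sigma\,\frac{\xi_n+\Lambda^{-1/2}}{1+u\,\xi_n\Lambda^{-1/2}}\,.
\end{equation}
Summing logarithms shows that $\sfP^0_n$ is proportional to $e^{-\xi_n^2/2+o(1)}$ on bounded intervals of $\xi_n$. The ratio \eqref{ratio} increases with $n$, which controls the tails. Normalization then gives
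\[
\sigma\sfP_n^0=(2\pi)^{-1/2}e^{-\xi_n^2/2}+o(1)\,,\qquad \sigma\sfP_n^0\leq Ce^{-|\xi_n|}\,.
\]
By \eqref{rec}, $A_j/\sigma\to\sqrt{j+1}$ and $(B_j-\mu)/\sigma\to0$. So the coefficients of $\xi\mapsto m(\mu+\sigma\xi)$ converge to those of the orthonormal Hermite polynomial for the standard normal law. Consequently
\begin{equation}\label{local}
\sigma\sfP^s_n=2^{-1/2}\,h_s(\xi_n/\sqrt2)^2+o(1)\,.
\end{equation}

\emph{Small probabilities.} We show that there is $t_0>0$, depending only on $s$, such that for large $\Lambda$
\begin{equation}\label{count}
\#\{n:\sfP^s_n>t\}\geq\#\{n:\sfP^0_n>t\}\qquad\text{for all }0<t\leq t_0/\sigma\,.
\end{equation}
Let $n_*$ be the largest $n$ with $\sfP^0_n>t$, and let $x=\xi_{n_*}$. Then $\sigma t\leq Ce^{-x}$. Moreover, $x$ exceeds any prescribed number when $t_0$ is small and $\Lambda$ is large.

There is a fixed $R$ such that $m(n)^2\geq c\,\xi_n^{2s}\geq1$ for $|\xi_n|\geq R$. An index with $\sfP^s_n\leq t<\sfP^0_n$ therefore has $|\xi_n|<R$, and so $m(n)^2\leq C\sigma t\leq Ce^{-x}$. The zeros of the limiting polynomial are simple, so $n$ lies within $C\sigma e^{-x/2}$ of one of the $s$ zeros of $m$. The number of such indices is at most
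\[
J=\lfloor s+C\sigma e^{-x/2}\rfloor\,,
\]
and $J\leq\sigma$ for large $x$ and $\Lambda$. On the other hand, for $1\leq j\leq J$ and large $x$, \eqref{ratio} gives
\[
\frac{\sfP^0_{n_*}}{\sfP^0_{n_*+j}}\leq\Big(1+\frac{x+2}\sigma\Big)^J\leq(x+3)^se^{C(x+2)e^{-x/2}}\leq c\,x^{2s}\leq m(n_*+j)^2\,.
\]
These $J$ indices satisfy $\sfP^0_{n_*+j}\leq t<\sfP^s_{n_*+j}$, which proves \eqref{count}.

The $k$-th largest entry of $\sfP^0$ is at most $1/k$. By \eqref{count}, for $k\geq\sigma/t_0$ it does not exceed the $k$-th largest entry of $\sfP^s$. Summing the tails gives the majorization inequality for all $k\geq\sigma/t_0$.

\emph{Large probabilities.} Let $1\leq k<\sigma/t_0$ and $\ell=k/(\sqrt2\sigma)$. Attach to each $n$ the interval of length $1/(\sqrt2\sigma)$ centred at $\xi_n/\sqrt2$. By \eqref{local}, the uniform continuity of $h_s^2$ and Lemma \ref{hermite} with $L=1/t_0$, any $k$ entries of $\sfP^s$ sum to at most $\lambda\erf(\ell/2)+o(1)\,\ell$. The $k$ entries of $\sfP^0$ nearest to $\mu$ sum to $\erf(\ell/2)+o(1)\,\ell$. Since $\lambda<1$ and $\erf(\ell/2)\geq c\,\ell$ on this range, the second sum is the larger one for large $\Lambda$.
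\end{proof}

\subsection{Squeezing}

The criteria of \cite{GO} concern the generators $K_1,K_2$. We consider the field quadrature $P$, which is measured by homodyne detection and has vacuum variance $1/2$.

\begin{theorem}\label{squeeze}
For all $\vk>1/2$, $s\geq0$ and $0<u<1$, the variance of $P$ in $\psi_s$ is
\begin{equation}\label{varP}
(\Delta P)^2=(1-u)\Big[s+\frac12+\frac{\vartheta\,u}{8(2\vk-1)}\Big]\,,\qquad|\vartheta|\leq1\,,
\end{equation}
with $\vartheta$ given by \eqref{theta}. Moreover $\vartheta>0$ if $\vk\geq1$, and $\vartheta\to1$ as $u\to1$ for every $\vk$ and $s$.
\end{theorem}

\begin{proof}
The amplitudes are real, so $\lg P\rg=0$ and $(\Delta P)^2=\frac12+B_s-\lg a^2\rg$. By \eqref{amp},
\[
\lg a^2\rg=u\,\E\big[\sqrt{(n+M)(n+M+1)}\;m(n)m(n+2)\big]\,.
\]
Insert, with $y=n+M$, the Stieltjes transform of the semicircle law:
\[
\sqrt{y(y+1)}=y+\frac12-\frac1\pi\int_0^1\frac{\sqrt{t(1-t)}}{y+t}\,\ud t\,.
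\]
By \eqref{shift}, the terms without the integral contribute
\[
\tfrac12+B_s-u\big(B_s+2s+M+\tfrac12\big)=(1-u)\big(s+\tfrac12\big)\,.
\]
The remaining term is evaluated by \eqref{beta} with $q(n)=m(n+2)$. This gives \eqref{varP} with
\begin{equation}\label{theta}
\vartheta=\frac8\pi\int_0^1\!\ud t\,\sqrt{t(1-t)}\;\frac{m(2-M-t)}{m(-M)\,\mathrm B(M-1,s+1)}\int_0^1\frac{v^{M+t-1}(1-v)^s}{(1-u+uv)^{1+t}}\,\ud v\,.
\end{equation}
Here $\frac8\pi\sqrt{t(1-t)}\,\ud t$ is a probability measure. Since $1-u+uv\geq v$, the inner integral is at most $\mathrm B(M-1,s+1)$, and it tends to this value as $u\to1$. Finally,
\[
\frac{m(2-M-t)}{m(-M)}=\prod_i\frac{z_i+M+t-2}{z_i+M}=u^s\mathcal M_s(2-M-t)\,.
\]
This has modulus at most $1$, is positive for $M\geq2$, and tends to $1$ as $u\to1$ by \eqref{meix}. Dominated convergence completes the proof.
\end{proof}

Thus every fiducial number state ends up squeezed below the vacuum level. This happens as soon as
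\[
\frac1{1-u}\geq2s+1+\frac1{4(2\vk-1)}\,.
\]
For $\vk\geq1$, squeezing of $P$ requires $1/(1-u)>2s+1$, so the threshold for $1/(1-u)$ is located to within $1/(8\vk-4)$ for all $s$. Near the boundary of the disk the variance decays like $1/\bar n$, as it does for the squeezed vacuum:
\[
\lim_{u\to1}\bar n\,(\Delta P)^2=(s+\vk)\Big[2s+1+\frac1{4(2\vk-1)}\Big]\,.
\]

\section{SU$(1,1)$-CS from Gaussian operations}\label{prep}

Consider an ordinary squeezer followed by a Glauber displacement,
\begin{equation}\label{G}
G=e^{\sqrt\mu\,(\adg-a)}\,e^{\chi(a^{\dag2}-a^2)/2}\,,\qquad e^{-2\chi}=1-u\,.
\end{equation}
This operator does not depend on $s$. It satisfies $G^\dag XG=e^\chi X+\sqrt{2\mu}$ and $G^\dag PG=e^{-\chi}P$, so that
\begin{equation}\label{NG}
GNG^\dag=\frac12\Big[(1-u)(X-\sqrt{2\mu})^2+\frac{P^2}{1-u}-1\Big]\,.
\end{equation}

\begin{theorem}\label{gauss}
For all $\vk>1/2$, $s\geq0$ and $0<u<1$,
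\begin{equation}\label{fid}
1-|\lg\psi_s|G|s\rg|^2\leq\frac{u}{2\vk-1}\Big(\frac7{12}s^3+\frac23s+\frac3{16}\Big)\,.
\end{equation}
Let $F_{\rm opt}$ be the supremum of $|\lg\psi_s|G'|s\rg|^2$ over all one-mode Gaussian unitaries $G'$. For fixed $s$ and $u$,
\begin{equation}\label{opt}
\lim_{\vk\to\infty}2\vk\,(1-F_{\rm opt})=\frac{u^3}{576}(2s+1)(s^2+s+6)+\frac{u(4-u)^2}{64}\,\frac{s(s+1)}{2s+1}\,.
\end{equation}
\end{theorem}

The bound \eqref{fid} stays finite as $u\to1$, although the photon number and the squeezing both diverge. By \eqref{opt}, no Gaussian unitary improves the order $s^3/\vk$. For large $\mu$ the Mandel parameter of $G|s\rg$ tends to $(2s+u)/(1-u)$, which is the limit found in \cite{GO}.

\subsection{The uniform bound}

We estimate the mean of \eqref{NG} in each $\psi_j$, and then use the spectral gap of $N$. Put
\begin{gather*}
Y=\sqrt{n+M}\,,\qquad Y_0=\sqrt{\mu+M}=\sqrt{M/(1-u)}\,,\qquad Z=Y-Y_0\,,\\
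w=n-\mu\,,\qquad \delta=B_s-\mu\,,\qquad \Delta m(n)=m(n+1)-m(n)\,.
\end{gather*}
We have $\lg a\rg=\sqrt u\,\E[Ym(n)m(n+1)]$, $\mu=uY_0^2$ and $2Y_0Y=2Y_0^2+w-Z^2$. With \eqref{shift} these give
\begin{equation}\label{D}
\|(a-\sqrt\mu)\psi_s\|^2=s+uT\,,\qquad T=\E[Z^2m^2]+\E[Z^2m\,\Delta m]\,.
\end{equation}

\emph{First term of $T$.} By convexity, $Z^2=w^2/(Y+Y_0)^2\leq\frac18w^2(Y_0^{-2}+Y^{-2})$. Since $\E[w^2m^2]=\delta^2+A_s^2+A_{s-1}^2$,
\[
(1-u)\,\frac{\E[w^2m^2]}{Y_0^2}=(2s+1)u+\frac{s^2(1+4u+u^2)}M\,.
\]
Using $(1-u+uv)^{-1}\leq1-u+u/v$ in \eqref{beta}, and then \eqref{beta2}, we get
\[
\E\frac{m^2}{Y^2}\leq(1-u)\Big[\frac{1-u}{M+s}+\frac u{M-1}\Big]\,.
\]
As $w^2/Y^2=w-Y_0^2+Y_0^4/Y^2$ and $M^2/(M+s)\leq M-s+s^2/M$, this implies
\[
(1-u)\,\E\frac{w^2m^2}{Y^2}\leq(2s+1)u+\frac{(1-u)s^2}M+\frac u{M-1}\,.
\]
Hence
\begin{equation}\label{T1}
(1-u)\,\E[Z^2m^2]\leq\frac{(2s+1)u}4+\frac{s^2(2+3u+u^2)}{8M}+\frac u{8(M-1)}\,.
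\end{equation}

\emph{Second term of $T$.} It vanishes for $s=0$, so let $s\geq1$. We use
\begin{equation}\label{omega}
\frac1{(Y+Y_0)^2}=\int_0^\infty\frac{\ud\omega(\tau)}{Y^2+\tau}\,,\qquad\ud\omega(\tau)=\frac{2Y_0}\pi\,\frac{\sqrt\tau\,\ud\tau}{(\tau+Y_0^2)^2}\,.
\end{equation}
Put $y=M+\tau$ and $L=Y_0^2+\tau$. Then $w^2/(n+y)=w-L+L^2/(n+y)$, and \eqref{shift}, \eqref{stielt} give
\[
\E\frac{w^2m\,\Delta m}{n+y}=s-L^2(1-\Pi)\,\E\frac{m^2}{n+y}\,,\qquad\Pi=\prod_i\frac{z_i+y-1}{z_i+y}\,.
\]
Let $\bar z$ be the mean of the zeros. By Jensen's inequality,
\[
\E\frac{m^2}{n+y}\geq\frac1{L+\delta}\,,\qquad\frac1\Pi\geq1+\sum_i\frac1{z_i+y-1}\geq1+\frac s{\bar z+y-1}\,.
\]
So $1-\Pi\geq s/(L+\delta')$, where $\delta'=\bar z-\mu+s-1=\frac{(s-1)(3-u)}{2(1-u)}$. It follows that
\[
\E\frac{w^2m\,\Delta m}{n+y}\leq s\Big[1-\frac{L^2}{(L+\delta)(L+\delta')}\Big]\leq\frac{s(\delta+\delta')}L\,.
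\]
By \eqref{omega}, $\int\ud\omega/L=1/(4Y_0^2)$. Therefore
\begin{equation}\label{T2}
(1-u)\,\E[Z^2m\,\Delta m]\leq\frac{s^2(1-u)(5+u)}{8M}\,.
\end{equation}

\emph{From moments to fidelity.} Equations \eqref{NG} and \eqref{D} give
\[
\lg\psi_s|GNG^\dag|\psi_s\rg+\frac12=(1-u)\Big(s+\frac12+uT\Big)+\frac{u(2-u)}{2(1-u)}(\Delta P)^2\,.
\]
Insert \eqref{varP}, \eqref{T1} and \eqref{T2}. The terms independent of $M$ add up to exactly $s+\frac12$, and we obtain
\begin{equation}\label{excess}
\lg\psi_s|GNG^\dag|\psi_s\rg\leq s+\varepsilon_s\,,\qquad\varepsilon_s=\frac u{M-1}\Big(\frac78s^2+\frac3{16}\Big)\,.
\end{equation}
We conclude with the argument behind Ky Fan's minimum principle \cite{fan}. The matrix $W_{kj}=|\lg\psi_j|G|k\rg|^2$ is doubly stochastic, so
\[
t_s:=\sum_{j\leq s<k}W_{kj}=\sum_{k\leq s<j}W_{kj}\,.
\]
With $b_k=\sum_{j\leq s}W_{kj}\in[0,1]$, summing \eqref{excess} gives
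\[
\sum_{j\leq s}\varepsilon_j\geq\sum_{k>s}(k-s)b_k+\sum_{k\leq s}(s-k)(1-b_k)\geq t_s\,.
\]
Hence $1-W_{ss}\leq t_s+t_{s-1}\leq\varepsilon_s+2\sum_{j<s}\varepsilon_j$, with $t_{-1}=0$. This is \eqref{fid}.\qed

\subsection{The best Gaussian unitary}

Fix $s$ and $u$, and let $M\to\infty$. We expand the square root in $K_\pm$, in the manner of Holstein and Primakoff \cite{HP}, around the displaced point. Put $b=a-\sqrt\mu$, $q=b+b^\dag$ and $\tilde n=b^\dag b$, so that $w=N-\mu=\sqrt u\,Y_0q+\tilde n$. The operator $Y=(Y_0^2+w)^{1/2}$ differs from its cubic Taylor polynomial in $w$ by a function of $N$ bounded by a constant times $w^4/Y_0^7$.

Let $\phi$ be a fixed finite combination of number states. On $G\phi$, each factor $w$, $a$ or $\adg$ contributes $O(Y_0)$ to the norm. The Taylor remainder therefore contributes $O(1/M)$ to $(\adg Y+Ya)G\phi$. To this accuracy we may replace $Y$ by
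\[
Y_0+\frac{\sqrt u}2q+\frac1{Y_0}\Big(\frac{\tilde n}2-\frac{uq^2}8\Big)+\frac1{Y_0^2}\Big(\frac{u^{3/2}q^3}{16}-\frac{\sqrt u}8(q\tilde n+\tilde nq)\Big)\,.
\]
Substitute this in the expression \eqref{adjoint} for $UNU^\dag$. The orders $Y_0^2$ and $Y_0$ cancel, and the order $1$ equals \eqref{NG}. The next term is $-\frac{\sqrt u}{2Y_0}\,q(\tilde n-uq^2/4)$, up to linear terms that come from ordering. After conjugation by $G$,
\begin{gather*}
G^\dag UNU^\dag G\,\phi=(N+M^{-1/2}\mathcal C)\phi+O(1/M)\,,\\
\mathcal C=-\frac{\sqrt u}8\Big[u\,(a^{\dag3}+a^3)+(4-u)(a^{\dag2}a+\adg a^2)\Big]+c\,(a+\adg)\,,
\end{gather*}
with $c$ real and independent of $M$. The vector
\[
\phi_1=\frac{\sqrt u}8\Big[\frac u3(a^{\dag3}-a^3)+(4-u)(a^{\dag2}a-\adg a^2)\Big]|s\rg-c\,(\adg-a)|s\rg
\]
is orthogonal to $|s\rg$ and solves $(N-s)\phi_1=-\mathcal C|s\rg$. So $G^\dag UNU^\dag G-s$ sends $|s\rg+M^{-1/2}\phi_1$ to a vector of norm $O(1/M)$. The eigenvalue $s$ is simple, with gap $1$. Up to a phase, therefore,
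\begin{equation}\label{expand}
G^\dag\psi_s=|s\rg+M^{-1/2}\phi_1+O(1/M)\,.
\end{equation}

For a Gaussian unitary $G'$, the vector $G^\dag G'|s\rg$ equals, up to a phase,
\[
e^{\beta\adg-\bar\beta a}\,e^{(\zeta a^{\dag2}-\bar\zeta a^2)/2}|s\rg\,,\qquad\beta,\zeta\in\mathbb C\,.
\]
Its overlap with $|s\rg$ has modulus one only for $\beta=\zeta=0$, as the first and second moments show. The overlap also tends to zero as $|\beta|+|\zeta|\to\infty$. Indeed, it is at most $\|h_s\|_1\|h_s\|_\infty e^{-|\zeta|/2}$, and for bounded $\zeta$ large displacements tend weakly to zero. By \eqref{expand}, the optimal $(\beta,\zeta)$ therefore tends to zero. Near zero, the fidelity $F$ obeys
\[
\sqrt{1-F}=\Big\|\big(\beta\adg-\bar\beta a+\tfrac12\zeta a^{\dag2}-\tfrac12\bar\zeta a^2\big)|s\rg-M^{-1/2}\phi_1\Big\|+O\big(|\beta|^2+|\zeta|^2+1/M\big)\,.
\]
The first vector inside the norm is an injective real-linear function of $(\beta,\zeta)$. Hence the optimal parameters are $O(M^{-1/2})$, and $M(1-F_{\rm opt})$ converges to the squared distance from $\phi_1$ to the range of this function.

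The components of $\phi_1$ on $|s\pm3\rg$ are orthogonal to that range. They contribute
\[
\frac{u^3}{576}\big[(s+1)(s+2)(s+3)+s(s-1)(s-2)\big]=\frac{u^3}{576}(2s+1)(s^2+s+6)\,.
\]
The term with $c$ lies in the range. Finally,
\[
(a^{\dag2}a-\adg a^2)|s\rg=s\sqrt{s+1}\,|s+1\rg-(s-1)\sqrt s\,|s-1\rg\,.
\]
The point of the range nearest to this vector is a real multiple of $(\adg-a)|s\rg$, at squared distance $s(s+1)/(2s+1)$. This gives the second term of \eqref{opt}.\qed

\section{Conclusion}\label{conclu}

An SU$(1,1)$ displacement of a number state reduces the variance of a field quadrature by the factor $1-|\alpha|^2$, up to the explicit correction in \eqref{varP}. For large $\vk$ it acts on the whole disk as the Gaussian operation \eqref{G}. In this regime the question of production raised in \cite{GO} has a quantitative answer: a Fock state, a squeezer and a classical current suffice, with the accuracy given by Theorem \ref{gauss}.

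Proposition \ref{noncl}, Theorem \ref{squeeze} and the bound \eqref{fid} hold for all admissible parameters. Theorem \ref{major} is more limited: its threshold $\Lambda_s$ depends on $s$, and the proof gives no numerical value for it. Whether $\sfP^0$ majorizes $\sfP^s$ for all $\vk$, $u$ and $s$ is left open.

\end{document}
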